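\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\QMA}{\cl{QMA}}
\newcommand{\UQMA}{\cl{UQMA}}
\newcommand{\coQMA}{\cl{coQMA}}
\newcommand{\coNP}{\cl{coNP}}
\newcommand{\SBQP}{\cl{SBQP}}
\newcommand{\Imp}{\cl{Imp}}
\newcommand{\UImp}{\cl{UImp}}
\newcommand{\Plog}{\cl{P}^{\cl{QMA}[\log]}}
\newcommand{\SG}{\textup{\textsc{Spectral Gap}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Exp}{\mathbb E}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\title{Deciding Spectral Gaps under Many-One Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
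Any number of new low-energy states can close a spectral gap, but a gap
opens only when one state descends alone. We study the problem of deciding
whether the two lowest eigenvalues of a local Hamiltonian are close.
Ambainis placed it in $\Plog$ and left its completeness open. Yirka
conjectured that it lies in a weaker class and is not $\Plog$-hard under
many-one reductions.

We identify the class. $\Plog$ consists of conjunctions of implications
between $\QMA$ statements. The spectral gap problem is complete, under
conjunctive reductions, for the subclass in which a violated premise has a
unique witness. This subclass lies in $\SBQP$, and many-one hardness for
$\Plog$ would put all of $\cl P^{\QMA}$ in $\SBQP\subseteq\cl{PP}$.
Relative to a classical oracle the problem is not $\coNP$-hard, and the
languages that many-one reduce to it are not closed under intersection.
Relative to a unitary oracle it is not $\coQMA$-hard even under quantum
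reductions.

We also separate two numerical tasks. One difference of ground energies is
$\cl{FP}^{\QMA[\log]}$-hard under metric reductions, whereas relative to an
oracle one ground energy cannot replace two $\QMA$ queries. Our
non-hardness statements are conditional or relativized; an unconditional
one would separate $\cl P$ from $\cl{PSPACE}$.
\end{abstract}

\section{Introduction}
Deciding a spectral gap, estimating a ground energy and comparing two
ground energies can each be done with logarithmically many $\QMA$ queries.
Each is also $\QMA$-hard, so Turing reductions cannot tell them apart. We
ask how much can be encoded in a single instance of each task.

The gap is the case with the longest open history. It controls adiabatic
running times, and an inverse-polynomial gap ties the local Hamiltonian
problem to unique quantum witnesses~\cite{ABBS}. Ambainis defined the
decision problem \SG, proved that it lies in $\Plog$, and left completeness
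open~\cite{Amb}. He also claimed many-one hardness for
$\cl P^{\UQMA[\log]}$. Gharibian and Yirka observed that this argument
overlooks queries violating the promise, and recovered hardness under Turing
reductions~\cite{GY}. Yirka then proved many-one $\QMA$-hardness. He
conjectured that the problem belongs to a class weaker than $\Plog$, and
named $\coQMA$- and $\coNP$-hardness as the first cases to
decide~\cite{Yir}.

\begin{table}[ht]\centering
\caption{Gaps of two diagonal Hamiltonians. Here $\Pi$ projects onto a set
of marked strings. The second Hamiltonian has one extra state of energy
$-1$.}\label{tab:example}
\begin{tabular}{@{}lccc@{}}\toprule
Number of marked strings & $0$ & $1$ & $\ge2$\\\midrule
Gap of $-\Pi$ & $0$ & $1$ & $0$\\
Gap of $(-\Pi)\oplus(-1)$ & $1$ & $0$ & $0$\\
Needed for $\coNP$-hardness & small & large & large\\\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:example} shows the asymmetry. In its second row any witness
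closes the gap; this is Yirka's reduction. In its first row a witness opens
the gap, but a second witness closes it again. A general reduction has much
more freedom than these examples. Its ground energy may be unknown and may
move with the witnesses, and its small gap need not be zero. An upper bound
has to allow for both.

\paragraph*{Two main results.}
The first is a classification (Theorem~\ref{thm:class}). A problem reduces
conjunctively to \SG{} exactly when it is a conjunction of implications
from $\UQMA$ statements to $\QMA$ statements. Dropping uniqueness from this
description gives exactly $\Plog$. With uniqueness the class lies in
$\SBQP$. Hardness of \SG{} for logarithmically many queries would therefore
put polynomially many adaptive $\QMA$ queries in $\SBQP$
(Corollary~\ref{cor:collapse}).

The second is a set of separations (Theorem~\ref{thm:sep}). Both parts of
Yirka's conjecture hold relative to a classical oracle. Relative to a
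unitary oracle, non-hardness survives bounded-error quantum reductions. The
classical oracle also refutes many-one hardness for $\cl P^{\UQMA[2]}$, so
no relativizing proof turns the Turing reduction of~\cite{GY} into a
many-one reduction.

\paragraph*{Further reach and closest earlier work.}
Aharonov and Irani showed that estimating the ground energy of a
translation-invariant chain is $\cl{FP}^{\cl{NEXP}}$-hard and lies in
$\cl{FP}^{\QMA\text{-}\cl{EXP}}$~\cite{AI}. We treat the polynomial-size
counterpart of the distance between these bounds. Relative to an oracle,
one energy is not hard for the quantum class. A difference of two energies
is hard for it unconditionally (Theorem~\ref{thm:energy}).

The closest separations are those of Anshu, Haferkamp, Hwang and
Nguyen~\cite{AHHN}. They separate $\cl{NP}$ from $\cl P^{\UQMA}$ by a
classical oracle and $\QMA$ from $\cl{BQP}^{\UQMA}$ by a unitary one. These
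results do not apply directly to \SG, which is itself $\QMA$-hard. We reuse
their subspace oracle and their appeal to concentration.
Appendix~\ref{app:credit} attributes the other ingredients, and
Table~\ref{tab:guide} locates each proof.

\section{Model and reductions}\label{sec:model}
All classes are classes of promise problems. A reply to a query is
\emph{legal} if it is correct or the query violates its promise. A machine
with a promise oracle must be correct for every legal sequence of replies,
as in~\cite{GY,Yir}. Its time and query bounds hold for all sequences.

Circuits use Pauli, phase, CNOT and Toffoli gates and the Hadamard gate
multiplied by $e^{i\pi/4}$. Thus all entries lie in $\mathbb Q(i)$, and fair
coins are exact. We identify a verifier $V$ with its acceptance operator
$0\preceq V\preceq I$ on at least one witness qubit, and write
$\mu_1(V)\ge\mu_2(V)\ge\cdots$ for its eigenvalues. Call $V$ \emph{true} if
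$\mu_1\ge2/3$, \emph{false} if $\mu_1\le1/3$, and \emph{uniquely true} if it
is true and $\mu_2\le1/3$. Telling true from false defines $\QMA$. Telling
uniquely true from false defines $\UQMA$.

A Hamiltonian is a rational combination of $\ell$-local Pauli strings, for
any fixed $\ell\ge6$. Its eigenvalues, with multiplicity, are
$\lambda_1\le\lambda_2\le\cdots$, and $\Delta(H)=\lambda_2-\lambda_1$. An
instance of \SG{} is $(H,a,b)$ with rationals $0\le a<b$, together with a
unary bound on $1/(b-a)$ and on the sum of the absolute coefficients. It is
a yes instance if $\Delta(H)\le a$ and a no instance if $\Delta(H)\ge b$.

A \emph{conjunctive reduction} outputs a list of instances in polynomial
time. On a yes input all are yes instances. On a no input at least one is a
no instance. A many-one reduction is the case of one instance. A quantum
conjunctive reduction outputs a classical list that has the required
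property with probability at least $2/3$. We may assume that outputs are
always well formed. A \emph{metric reduction}~\cite{Kre} to an estimation
task outputs one instance, and recovers the answer in polynomial time from
its own input and any estimate within the requested tolerance.

An \emph{implication list} is a list of verifier pairs $(U_i,Q_i)$. It is a
yes instance if, for every $i$, $U_i$ is false or $Q_i$ is true. It is a no
instance if, for some $i$, $U_i$ is true and $Q_i$ is false. Let $\Imp$ be
the class of problems that many-one reduce to this one. Define
$\UImp\subseteq\Imp$ in the same way, except that a no instance must have
some $i$ with $U_i$ \emph{uniquely} true and $Q_i$ false. Concatenating
lists shows that both classes are closed under conjunctive reductions.

A problem is in $\SBQP=\cl{A_0PP}$ if there are $g\in\cl{GapP}$ and a
positive $G\in\cl{FP}$ with $g>G$ on yes instances and $0\le g<G/2$ on no
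instances~\cite{Vya,Kup}. This class lies between $\QMA$ and $\cl{PP}$.

\begin{theorem}[The class of the spectral gap problem]\label{thm:class}
The following hold unconditionally.
\begin{enumerate}
\item[(1)] $\Plog=\Imp$.
\item[(2)] \SG{} lies in $\UImp$ and is hard for it under conjunctive
reductions.
\item[(3)] $\QMA\subseteq\UImp\subseteq\Plog\cap\SBQP$.
\end{enumerate}
\end{theorem}

An oracle is a sequence of projectors $\Pi_n$ on $n$ qubits, queried by
possibly controlled gates $I-2\Pi_n$. It is \emph{classical} if they are
diagonal, and we then identify it with a set of strings. Relative to an
oracle, a Hamiltonian is any rational combination
$\sum_jc_j\operatorname{Re}C_j$, where the $C_j$ are oracle circuits and
$\operatorname{Re}C=(C+C^\dagger)/2$. This includes local Hamiltonians and
the circuit Hamiltonians of oracle verifiers. Reductions may query the
oracle too. Parts (1) and (2) above hold relative to every oracle, with the
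same proofs.

\begin{theorem}[Four separations]\label{thm:sep}
There are a classical oracle for which (1)--(3) hold and a unitary oracle
for which (4) holds.
\begin{center}
\begin{tabular}{@{}p{.31\linewidth}p{.63\linewidth}@{}}\toprule
\textbf{Access to \SG} & \textbf{Limitation}\\\midrule
(1) Conjunctive reduction & Some $\coNP$ language has no such reduction.
Hence $\UImp\ne\Plog$.\\
(2) $k$ adaptive queries & For each polynomial-time computable
$k=O(\log n)$, some language in $\cl P^{\cl{NP}[k+1]}$ cannot be decided.\\
(3) Many-one reduction & Two languages have such reductions, but their
intersection has none. The intersection lies in $\cl P^{\UQMA[2]}$.\\
(4) Quantum conjunctive reduction & Some $\coQMA$ language has no such
reduction.\\\bottomrule
\end{tabular}
\end{center}
\end{theorem}

Part (3) explains why Theorem~\ref{thm:class} uses conjunctive reductions.
Relative to this oracle, \SG{} is many-one complete for no class closed
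under intersection and many-one reductions.

\section{Why a large gap needs a unique witness}\label{sec:why}
\subsection{Removing the unknown ground energy}
Scale $H$ so that $0\preceq H\preceq I$, and put $h=(b-a)/3$. We do not
estimate $\lambda_1$. Instead we try every point of the grid
$\Theta=\{0,h,\ldots,\lceil1/h\rceil h\}$, and pair $\theta\in\Theta$ with
$\theta'=\theta+a+h$. Then
\begin{align}
 \Delta(H)\le a&\ \Longrightarrow\
 \forall\theta\in\Theta:\ \lambda_1\ge\theta+h\ \text{ or }\
 \lambda_2\le\theta',\label{eq:yes}\\
 \Delta(H)\ge b&\ \Longrightarrow\
 \exists\theta\in\Theta:\ \lambda_1\le\theta\ \text{ and }\
 \lambda_2\ge\theta'+h.\label{eq:no}
\end{align}
For the first line, $\lambda_1<\theta+h$ gives
$\lambda_2\le\lambda_1+a<\theta'$. For the second, take the least
$\theta\ge\lambda_1$. Then
$\lambda_2\ge\lambda_1+a+3h>\theta'+h$.

A small gap is thus a list of implications: if one state lies below
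$\theta$, two lie below $\theta'$. At the threshold in~\eqref{eq:no}, the
failure of the conclusion makes the witness for the premise unique. This is
the membership half of Theorem~\ref{thm:class}(2).

Conversely, one implication $(U,Q)$ fits in one gap. Take the direct sum of
$U/2$ and at least two copies of $Q$. A true $Q$ puts a degenerate
eigenvalue on top. A false $Q$ lets a unique witness of $U$ stand alone.
Appendix~\ref{app:class} proves both directions.

\subsection{From uniqueness to a vanishing polynomial}
Let $N_\theta=\tr f_\theta(H)$, where the polynomial $f_\theta$ approximates
the indicator of energies below $\theta$. It counts low-energy states,
except for those in the transition window. Consider the \emph{trace product}
\begin{equation}\label{eq:product}
 \mathcal P(H)=\prod_{\theta\in\Theta}
 2\bigl((N_\theta-1)^2+(N_{\theta'}-1)^2\bigr).
\end{equation}
Under~\eqref{eq:yes} every factor is at least one, because $N_\theta$ is
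nearly zero or $N_{\theta'}$ is nearly two or more. Under~\eqref{eq:no} one
factor nearly vanishes.

The other factors may be exponentially large. Their bound depends only on
the number of qubits, however, and not on the accuracy of $f_\theta$. So we
first fix a bound $2^W$ for the product and then choose the accuracy. At
polynomial cost, one small factor outweighs the rest. It can also outweigh
polynomially many further products and exponentially many summands, which
gives the following consequence (Appendix~\ref{app:trace}).

\begin{corollary}\label{cor:collapse}
Under conjunctive reductions, \SG{} is $\Plog$-hard if and only if it is
$\coQMA$-hard. In that case, and so also if it is $\Plog$-hard under
many-one reductions, $\cl P^{\QMA}\subseteq\SBQP\subseteq\cl{PP}$.
\end{corollary}

The known bound $\Plog\subseteq\cl{PP}$ covers logarithmically many
queries~\cite{GY}. With polynomially many, even
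$\cl P^{\cl{NP}}\subseteq\cl{PP}$ fails relative to an oracle~\cite{Bei94}.

\section{Limits on opening a gap}\label{sec:limits}
\subsection{First obstacle: many witnesses arrive together}
Add $k$ random marked strings to an oracle, out of $N$ available ones. The
mean of~\eqref{eq:product} is a low-degree polynomial $q(k)$. It is bounded
by $2^W$ for all $k\le N$, and $q(0)\ge1$ if the original gap is small.
Since $N$ is exponential, the high derivatives of $q$ are tiny.
Interpolation then shows that $q$ can nearly vanish at only $W+2$ integers
far below $N$ (Lemma~\ref{lem:interp}).

Hence some nonempty set of marks leaves the gap small. The same argument
handles polynomially many Hamiltonians at once (Lemma~\ref{lem:closed}).
Along a suitable chain of insertions, each gap query changes its answer at
most once, just as an $\cl{NP}$ query for a marked string does. This gives
Theorem~\ref{thm:sep}(1)--(2).

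These two parts concern deterministic reductions. A randomized reduction
can hash classical witnesses until one survives~\cite{VV}. To exclude such
reductions we mark a random $k$-dimensional subspace. Now the gap is sharply
concentrated for each $k$. It therefore cannot open with noticeable
probability unless $q(k)$ nearly vanishes, and the same interpolation bound
gives part (4).

\subsection{Second obstacle: two unique witnesses compete}
Suppose that one Hamiltonian must have a large gap whenever either of two
blocks has exactly one mark, and a small gap when both are empty. A typical
single mark then creates its own ground state. Among a sample of such marks
choose $y$ whose ground energy is highest. Keep $y$ alone in its block, so
that the gap must stay large whatever happens in the other block.

By the first obstacle, we can add marks to the other block without creating
an isolated level below that of $y$. But every added mark brings its own
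state, at an energy no higher than that of $y$. Two different states now
lie at the bottom of the spectrum, which is impossible.
Appendix~\ref{app:two} makes this quantitative.

\section{Numerical outputs and remaining questions}\label{sec:scope}
Ground energies have no uniqueness requirement. Their limitation comes from
queries that violate the promise. In the next theorem, estimates have an
additive tolerance whose inverse is given in unary.

\begin{theorem}[One energy and two]\label{thm:energy}
\leavevmode
\begin{enumerate}
\item[(1)] Estimating $\lambda_1(H_0)-\lambda_1(H_1)$ is possible with
logarithmically many $\QMA$ queries. Every single-valued partial function in
$\cl{FP}^{\QMA[\log]}$ has a metric reduction to this task.
\item[(2)] Relative to the classical oracle of Theorem~\ref{thm:sep}, some
language in $\cl P^{\QMA[2]}$ has no metric reduction to estimating one
ground energy.
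\end{enumerate}
\end{theorem}

An invalid query shifts an energy by an unknown amount. For (1) we give two
Hamiltonians the same unknown shift and store the output in their
difference, as a multiple of a known step. For (2) we move the shift in tiny
increments through rejecting instances until the energy meets that of an
accepting instance.

The containment conjectured by Yirka is proved here without assumptions. Its
strictness and the non-hardness of \SG{} are proved under
$\cl P^{\QMA}\not\subseteq\SBQP$ and relative to oracles. We do not prove
them outright; both would fail if $\cl P=\cl{PSPACE}$.

Theorem~\ref{thm:sep}(1) is a barrier, not a prediction about $\coNP$.
Standard circuit lower bound assumptions derandomize isolation~\cite{KvM}
and give $\coNP\subseteq\UImp$. The evidence against hardness for $\coQMA$
is part (4). We do not know whether its oracle can be made classical. We
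also do not treat translation-invariant systems or the thermodynamic limit.

\begin{table}[ht]\centering
\caption{Where each statement is proved. Appendix~\ref{app:prelim} is used
throughout.}\label{tab:guide}
\begin{tabular}{@{}ll@{}}\toprule
Statement & Proof\\\midrule
Theorem~\ref{thm:class}(1)--(2) &
Propositions~\ref{prop:imp} and~\ref{prop:complete}\\
Theorem~\ref{thm:class}(3), Corollary~\ref{cor:collapse} &
Proposition~\ref{prop:equiv} and Appendix~\ref{app:trace}\\
Theorem~\ref{thm:sep}(1)--(2) &
Appendix~\ref{app:classical}, using Lemma~\ref{lem:trace}\\
Theorem~\ref{thm:sep}(3) &
Appendix~\ref{app:two}, using Lemma~\ref{lem:closed}\\
Theorem~\ref{thm:sep}(4) &
Appendix~\ref{app:unitary}, using Lemmas~\ref{lem:trace}
and~\ref{lem:interp}\\
Theorem~\ref{thm:energy} & Appendix~\ref{app:energy}\\\bottomrule
\end{tabular}
\end{table}

\appendix
\section{Verifiers, Hamiltonians and query weights}\label{app:prelim}
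Let $\Lambda$ be the unary bound of an instance. Replacing $H$ by
$(I+H/\Lambda)/2$ divides gaps, thresholds and tolerances by $2\Lambda$.
When analysing a given Hamiltonian we therefore assume
\begin{equation}\label{eq:normal}
 H=\tfrac12I+\sum_jc_j\operatorname{Re}C_j,\qquad \sum_j|c_j|\le\tfrac12.
\end{equation}
Then $0\preceq H\preceq I$, and promise widths remain inverse polynomial. If
each $C_j$ makes at most $T\ge1$ queries, the entries of $H$ are polynomials
of degree at most $T$ in the entries of the oracle projectors.

\paragraph*{Step polynomials.}
For $\theta\ge0$, $h>0$ and an integer $s\ge1$, put $d=\lceil2s/h^2\rceil$
and
\[
 f_\theta(\lambda)=\Pr\bigl[\operatorname{Bin}(d,\lambda)
 \le(\theta+h/2)d\bigr].
\]
This is an integer polynomial of degree at most $d$ that maps $[0,1]$ into
itself. Hoeffding's inequality gives, for $\lambda\in[0,1]$,
\begin{equation}\label{eq:step}
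 f_\theta(\lambda)\ge1-2^{-s}\quad(\lambda\le\theta),\qquad
 f_\theta(\lambda)\le2^{-s}\quad(\lambda\ge\theta+h).
\end{equation}

\paragraph*{Operations on verifiers.}
From a verifier $V$, the alternating measurements of Marriott and
Watrous~\cite{MW} give a verifier with acceptance operator $f_\theta(V)$, or
$I-f_\theta(V)$, of size polynomial in $d$ and the size of $V$. So any two
thresholds at inverse-polynomial distance can be amplified. Eigenvectors are
unchanged, and uniqueness is preserved. Verifiers run on separate witness
registers have commuting operators. In particular, amplified verifiers can
be combined by AND and OR.

The value $\mu_1(V)$ can be estimated to inverse-polynomial accuracy with
logarithmically many queries. If it is known to lie in $[x,x+3z]$, ask
whether it is at least $x+2z$ or at most $x+z$. Any legal reply excludes one
outer third of the interval.

\begin{lemma}[Transferring two eigenvalues]\label{lem:transfer}
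Given a verifier $V$ and a rational $\varepsilon>0$, one can construct, in
time polynomial in their lengths and $1/\varepsilon$, a $6$-local
Hamiltonian $H$ with $|\lambda_j(H)-(1-\mu_j(V))|\le\varepsilon$ for
$j=1,2$.
\end{lemma}
\begin{proof}
Let $V$ have $L$ gates. Let $H_0\succeq0$ be the sum of Kitaev's input,
propagation and clock terms~\cite{KSV}. It is $6$-local for our gates. Its
kernel consists of the history states of all witnesses, and its other
eigenvalues are $\Omega(L^{-3})$~\cite[Lemma~3]{GK}. Let $B$ be $L+1$ times
the projector onto rejection at the final time. The compression of $B$ to
the kernel is unitarily equivalent to $I-V$.

Put $H=JH_0+B$. The min--max principle gives $\lambda_j(H)\le1-\mu_j(V)$.
For $x$ in the kernel and $y$ orthogonal to it,
\[
 \langle x+y,B(x+y)\rangle\ge\langle x,Bx\rangle-\varepsilon\|x\|^2
 -\|B\|^2\|y\|^2/\varepsilon.
\]
Choose a polynomial integer $J$ for which the nonzero eigenvalues of $JH_0$
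are at least $1+\|B\|^2/\varepsilon$. Then
$H\succeq(I-V-\varepsilon I)\oplus I$, which gives the lower bounds.
\end{proof}

For an oracle verifier the same construction gives an oracle Hamiltonian. We
write $H^A$ for its value under the oracle $A$.

\begin{lemma}[Query weights]\label{lem:hybrid}
Let $H$ have the form~\eqref{eq:normal} with at most $T$ queries per
circuit. For every classical oracle $A$ and unit vector $\psi$ there is a
measure $\nu_{A,\psi}$ on strings, of total mass at most one, such that for
every classical oracle $B$,
\[
 \|(H^B-H^A)\psi\|\le2T\sqrt{\nu_{A,\psi}(A\mathbin\triangle B)}.
\]
\end{lemma}
\begin{proof}
For one circuit $C$, let $\nu_t(z)$ be the squared amplitude on $z$ in query
$t$ of its run on $\psi$ with oracle $A$. Replacing the queries one at a
time gives
$\|(C^B-C^A)\psi\|\le2\sum_{t\le T}\sqrt{\nu_t(A\mathbin\triangle B)}$
\cite{BBBV}. Average $\nu_t$ over $t$ and over the circuits
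$C_j,C_j^\dagger$, with weights proportional to $|c_j|$. Concavity of the
square root finishes the proof.
\end{proof}

\section{Implication lists and the classification}\label{app:class}
\begin{proposition}\label{prop:imp}
$\Plog=\Imp$.
\end{proposition}
\begin{proof}
\emph{From a machine to a list.}
A machine with logarithmically many queries has polynomially many reply
sequences. We write one pair for each sequence $y$ that leads to rejection.
The verifier $U_y$ is true if all queries answered yes in $y$ have
$\mu_1\ge1/2$, and false if one has $\mu_1\le1/3$. The verifier $Q_y$ is
true if some query answered no has $\mu_1\ge2/3$, and false if all have
$\mu_1\le1/2$. Both come from amplification followed by AND or OR.

On a yes input every rejecting sequence contains an illegal reply, so $U_y$
is false or $Q_y$ is true. On a no input, reply yes exactly when
$\mu_1\ge1/2$. This sequence is legal, so it rejects. Its $U_y$ is true and
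its $Q_y$ is false.

\emph{From a list to a machine.}
Amplify a list of $m$ pairs to error $1/12$, and write $u_i=\mu_1(U_i)$ and
$q_i=\mu_1(Q_i)$. Put
\[
 s_0=\sum_j\max\{q_j,\tfrac12\},\qquad
 s_1=\max_i\Bigl(u_i+\tfrac12+\sum_{j\ne i}\max\{q_j,\tfrac12\}\Bigr).
\]
After division by a power of two between $m+1$ and $2m+2$, each is the top
eigenvalue of a verifier. That verifier reads the maximizing choices from
its witness and tests a random summand. Now
\[
 s_1-s_0=\max_i\bigl(u_i-\max\{q_i-\tfrac12,0\}\bigr)
\]
is at most $7/12$ on yes instances and at least $11/12$ on no instances.
Estimating $s_0$ and $s_1$ takes logarithmically many queries.
\end{proof}

\begin{proposition}\label{prop:complete}
\SG{} lies in $\UImp$, and every problem in $\UImp$ reduces to it
conjunctively.
\end{proposition}
\begin{proof}
\emph{Membership.}
A Hamiltonian of the form~\eqref{eq:normal} is itself an acceptance
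operator. With probability $2|c_j|$ run the Hadamard test for
$\operatorname{sign}(c_j)C_j$, and otherwise toss a fair coin. Hence
$f_\theta(H)$ is an acceptance operator too. Take $h=(b-a)/3$ and $s=4$.

For each $\theta\in\Theta$ put $U_\theta=f_\theta(H)$. The verifier
$Q_\theta$ takes two registers, checks by a swap test that they are
antisymmetric, and runs $f_{\theta'}(H)$ on both. Its eigenvalues on the
antisymmetric subspace are $f_{\theta'}(\lambda_i)f_{\theta'}(\lambda_j)$
for $i<j$, and it vanishes on the symmetric subspace. We compile these
verifiers into our gates with operator error at most $1/100$.

If $\Delta(H)\le a$, then~\eqref{eq:yes} and~\eqref{eq:step} show that each
$\theta$ has $U_\theta$ false or $Q_\theta$ true. If $\Delta(H)\ge b$, take
$\theta$ from~\eqref{eq:no}. Then $f_\theta(\lambda_1)\ge15/16$, while
$f_\theta(\lambda_j)$ and $f_{\theta'}(\lambda_j)$ are at most $1/16$ for
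all $j\ge2$. So $U_\theta$ is uniquely true and $Q_\theta$ is false.

\emph{Hardness.}
We output one Hamiltonian for each pair $(U,Q)$, after amplification to
error $1/12$. On a flag qubit and the two witness registers, consider the
verifier
\[
 M=\proj0\otimes\tfrac12U\otimes\proj{0\cdots0}+\proj1\otimes I\otimes Q.
\]
Every eigenvalue in the second block has multiplicity at least two. If $Q$
is true, that block contains the top eigenvalue, and $\mu_1(M)=\mu_2(M)$. If
$U$ is false, then either the same holds or $\mu_1(M)\le1/24$. If $U$ is
uniquely true and $Q$ is false, then $\mu_1(M)\ge11/24$ and
$\mu_2(M)\le2/24$.

Apply Lemma~\ref{lem:transfer} with $\varepsilon=1/24$. The resulting gap is
at most $3/24$ in the first two cases and at least $7/24$ in the third.
\end{proof}

\begin{proposition}\label{prop:equiv}
$\QMA\subseteq\UImp$. If also $\coQMA\subseteq\UImp$, then $\UImp=\Plog$.
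\end{proposition}
\begin{proof}
For the first claim, map $Q$ to the pair $(\proj0,Q)$. For the second, take
an implication list $(U_i,Q_i)$. Apply the assumed reduction to the question
whether $U_i$ is false, obtaining a list $(U_{ij},Q_{ij})_j$. Output all
pairs $(U_{ij},Q_{ij}\vee Q_i)$.

If $U_i$ is false or $Q_i$ is true, every output pair with index $i$ has a
false premise or a true conclusion. If $U_i$ is true and $Q_i$ is false,
some $U_{ij}$ is uniquely true while $Q_{ij}\vee Q_i$ is false. Thus
$\Imp\subseteq\UImp$, and Proposition~\ref{prop:imp} applies.
\end{proof}

\section{The trace product}\label{app:trace}
\begin{lemma}[Trace product]\label{lem:trace}
Let $0\le a<b$ be real and $w\ge1$. Take $h$ and $\Theta$ from
Section~\ref{sec:why}, and put $W=(2w+2)|\Theta|$. For an integer $r\ge1$,
define $\mathcal P$ by~\eqref{eq:product} with $s=W+r$. It is a polynomial
in the entries of $H$ of degree at most $2|\Theta|\lceil2s/h^2\rceil$. For
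every $0\preceq H\preceq I$ on $w$ qubits,
\[
 0\le\mathcal P(H)\le2^W,\qquad
 \Delta(H)\le a\Rightarrow\mathcal P(H)\ge1,\qquad
 \Delta(H)\ge b\Rightarrow\mathcal P(H)\le2^{-r}.
\]
The exponent $W$ does not depend on $r$.
\end{lemma}
\begin{proof}
Each of the $|\Theta|$ factors has degree at most $2d$. Every count lies in
$[0,2^w]$, so every factor lies in $[0,2^{2w+2}]$. Put
$\gamma=2^{w-s}\le1/8$.

Suppose $\Delta(H)\le a$. By~\eqref{eq:yes} and~\eqref{eq:step}, each
$\theta$ has $N_\theta\le\gamma$ or $N_{\theta'}\ge2-\gamma$. Its factor is
at least $2(7/8)^2>1$.

Suppose $\Delta(H)\ge b$. At the threshold in~\eqref{eq:no}, both counts are
within $\gamma$ of one. This factor is at most $4\gamma^2=2^{2w+2-2s}$, so
the product is at most $2^{W-2s}\le2^{-r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(3)]
By Appendix~\ref{app:class}, it remains to show that a problem reducing
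conjunctively to \SG{} lies in $\SBQP$. Write a normalized Hamiltonian as
$K/q$. Here $q$ is a positive integer, and the entries of $K$ are Gaussian
integers computable in polynomial time. For $j\ge1$,
\[
 \tr K^j=\sum_{x_1,\ldots,x_j}
 \operatorname{Re}\bigl(K_{x_1x_2}K_{x_2x_3}\cdots K_{x_jx_1}\bigr).
\]
The class $\cl{GapP}$ contains the integer-valued $\cl{FP}$ functions and is
closed under uniform exponential sums and polynomial products~\cite{FFK}.
Hence $q^dN_\theta$ and $q^{2d|\Theta|}\mathcal P$ are $\cl{GapP}$ functions
of the instance and $1^r$.

For a list of instances, let $W$ be the sum of their exponents. Multiply
their trace products, each taken with $r=W+3$. The result is $g/G$ with
$g\in\cl{GapP}$ and positive $G\in\cl{FP}$. It is at least one if all
instances are yes instances, and lies in $[0,1/8]$ if one is a no instance.
The pair $(2g,G)$ meets the definition of $\SBQP$.
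\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:collapse}]
The equivalence follows from Propositions~\ref{prop:complete}
and~\ref{prop:equiv}. Assume $\coQMA\subseteq\UImp$, and take a machine that
makes exactly $m$ adaptive $\QMA$ queries, with $m$ polynomial.

For each reply sequence $y\in\{0,1\}^m$ form a list of gap instances. A yes
reply contributes the list for the $\QMA$ question ``$\mu_1\ge1/2$ rather
than $\mu_1\le1/3$''. A no reply contributes the list for the $\coQMA$
question ``$\mu_1\le1/2$ rather than $\mu_1\ge2/3$''. An illegal sequence
has a no instance in its list. The legal sequence that replies yes exactly
when $\mu_1\ge1/2$ has only yes instances.

Let the polynomial $W$ bound the total exponent of every list. Let $g_y/G_y$
be the product for $y$, taken with $r=W+m+4$. Choose a polynomial $p$ with
$2^p\ge G_y$ for all $y$, and put
\[
 g=\sum_{y\text{ accepting}}\lceil2^p/G_y\rceil\,g_y\in\cl{GapP}.
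\]
All summands are nonnegative. On a yes input the legal sequence above
accepts, so $g\ge2^p$. On a no input every accepting sequence is illegal, so
$g\le2^m2^{p+1}2^{W-r}=2^p/8$. Use the pair $(2g,2^p)$.
\end{proof}

\section{Interpolation and classical oracles}\label{app:classical}
\subsection{A bounded polynomial has few early near-zeros}
\begin{lemma}\label{lem:interp}
Let $D,K,N,W$ be positive integers with $4D^2K\le N$, and put $j=W+3$. Let
$q$ be a real polynomial of degree at most $D$ with $q(0)\ge1$ and
$0\le q(k)\le2^W$ for $k=0,\ldots,N$. Then fewer than $j$ integers
$k\in[1,K]$ satisfy $q(k)\le1/(4jK^j)$.
\end{lemma}
\begin{proof}
Write $\|\cdot\|$ for the supremum norm on $[0,N]$. Markov's inequality for
a polynomial $p$ of degree at most $D$ gives
$\|p'\|\le(2D^2/N)\|p\|\le\|p\|/(2K)$. Every point is within $1/2$ of an
integer, so $\|q\|\le2^W+\|q\|/4$ and hence $\|q\|\le2^{W+1}$. Iterating
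Markov's inequality gives $\|q^{(j)}\|\le2^{W+1}(2K)^{-j}$.

Suppose that there are $j$ such integers, and interpolate $q$ at them. Each
Lagrange basis polynomial has absolute value at most $K^{j-1}$ at zero. So
the interpolant has absolute value at most $1/4$ there. The remainder at
zero is at most $\|q^{(j)}\|K^j/j!\le2^{W+1-j}=1/4$. This contradicts
$q(0)\ge1$.
\end{proof}

\begin{lemma}[Keeping gaps small]\label{lem:closed}
There is a polynomial $m_0$ with the following property. Let
$H_1,\ldots,H_t$ map the subsets of a finite set $X$ to operators between
$0$ and $I$, each on at most $w$ qubits. Suppose that their entries are
polynomials of degree at most $T$ in the membership bits. If
$0<\varepsilon\le1$ and $|X|\ge m_0(t,w,T,1/\varepsilon)$, then some
nonempty $S\subseteq X$ satisfies
\[
 \Delta(H_i(S))<\Delta(H_i(\varnothing))+\varepsilon
 \qquad(i=1,\ldots,t).
\]
\end{lemma}
\begin{proof}
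We may assume $t\ge1$. Apply Lemma~\ref{lem:trace} to $H_i$ with
$a=\Delta(H_i(\varnothing))$ and $b=a+\varepsilon$. Let $W$ be the sum of
the $t$ exponents. Put $K=j=W+3$, and take
$r=W+\lceil\log_2(4jK^j)\rceil$ in every trace product. The product of the
$t$ trace products has degree at most $D$ in the membership bits, where $D$
is polynomial in $t,w,T,1/\varepsilon$.

Let $q(k)$ be its average over the $k$-subsets of $X$. A product of $e$
distinct bits has average $\binom ke/\binom{|X|}e$. So $q$ agrees with a
real polynomial of degree at most $D$. We have $q(0)\ge1$ and
$0\le q(k)\le2^W$. If no suitable $S$ exists, then
$q(k)\le2^{W-r}\le1/(4jK^j)$ for every $k\ge1$. This contradicts
Lemma~\ref{lem:interp} once $|X|\ge4D^2K$.
\end{proof}

\subsection{The stages}\label{app:stages}
We build one classical oracle for this appendix and for
Appendices~\ref{app:two} and~\ref{app:energy}. For each $n$, each of the
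three owns a \emph{region} of strings of length between $n$ and $2n+3$.
Three-bit tags keep the regions disjoint. An empty region satisfies every
promise imposed below.

A stage treats one test language and one clocked polynomial-time machine. It
chooses $n$ larger than all lengths fixed so far and large enough for its
estimates. It sets to zero all undecided entries outside the current region,
up to the length given by the machine's time bound on $1^n$. It then chooses
the region so that the machine fails on $1^n$. The time bound also limits
the query lengths of every Hamiltonian that the machine writes. Later stages
therefore preserve the failure.

\begin{proof}[Proof of Theorem~\ref{thm:sep}(1)--(2)]
The region consists of blocks $X_1,\ldots,X_{2^n}$ of $2^n$ strings each.
Let $\eta\le1$ be an inverse-polynomial lower bound on the normalized
promise widths of all instances that the machine can write.

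\emph{Conjunctive reductions.}
The $\coNP$ language contains $1^n$ when $X_1$ has no marked string. Run the
reduction with an empty region, and keep unmarked every string that it
reads. Unless it already fails, all its instances have $\Delta(H_i)\le a_i$.
Apply Lemma~\ref{lem:closed} with $\varepsilon=\eta$ to the unread strings
of $X_1$, and mark the resulting set. The list is unchanged, and
$\Delta(H_i)<b_i$ for all $i$. So it contains no no instance, although the
input is now outside the language.

\emph{Bounded queries.}
Put $m=2^{k(n)}$. The language contains $1^n$ when the largest $i\le m$ for
which $X_i$ has a mark is odd; this index is zero if there is none. Binary
search finds it with $k+1$ queries to $\cl{NP}$.

Run the machine with an empty region along all $2^k$ reply sequences, and
keep unmarked every string read. In total it asks at most $m-1$ gap queries
$(H_i,a_i,b_i)$. Let $B_0$ be the current oracle. For $j=1,\ldots,m$, obtain
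$B_j$ from $B_{j-1}$ by marking a nonempty set of unread strings in $X_j$.
By Lemma~\ref{lem:closed} we can do this so that every gap increases by less
than $\eta/m$.

Under $B_j$, answer query $i$ yes exactly when $\Delta(H_i^{B_{j'}})\le a_i$
for some $j'\le j$. A yes reply is legal because the current gap is below
$b_i$. A no reply is legal because it exceeds $a_i$. Each reply changes at
most once along the chain. There are $m$ steps and fewer than $m$ queries,
so two consecutive oracles receive the same replies. The machine gives the
same output for both, but membership in the language differs. Keep an oracle
on which it is wrong.
\end{proof}

\section{Two competing unique witnesses}\label{app:two}
\begin{proof}[Proof of Theorem~\ref{thm:sep}(3)]
The region consists of two blocks $X_1,X_2$, each formed by a tag followed
by $n$ bits. We maintain the promise that both are unmarked or at least one
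has exactly one mark. Let $L_i$ contain $1^n$ when the number of marks in
$X_i$ differs from one. The negative of the projector onto those marks is an
oracle Hamiltonian. Its gap is zero if $1^n\in L_i$ and one otherwise, so
$L_i$ many-one reduces to \SG.

Under the promise, $L=L_1\cap L_2$ contains $1^n$ exactly when both blocks
are unmarked. To decide $L$, ask for each block the $\UQMA$ query whether it
has a mark, and accept if both replies are no. A block with exactly one mark
forces a yes reply, whatever happens to the other query. Thus
$L\in\cl P^{\UQMA[2]}$.

Run a proposed many-one reduction with an empty region. Remove the strings
it reads from the blocks, leaving at least $2^{n-1}$ in each. Let $(H,a,b)$
be its normalized output and $\eta=b-a$. Write $H_S$ for the Hamiltonian
when $S$ is marked, and $H_z=H_{\{z\}}$. Assume for a contradiction that the
reduction is correct under every promised marking. Then
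$\Delta(H_\varnothing)\le a$, and $\Delta(H_S)\ge b$ whenever $S$ meets one
block in exactly one string.

\emph{Choose marks that barely interact.}
Let $\psi_z$ be a unit ground state of $H_z$, with energy $e_z$. Let
$\phi_1,\phi_2$ be orthonormal eigenvectors for the two lowest eigenvalues
of $H_\varnothing$. If $H$ has $w$ qubits and $T$ queries, put
$m=\lceil m_0(1,w+1,T,4/\eta)\rceil$. Choose random $m$-subsets
$Z_i\subseteq X_i$ and put $Z=Z_1\cup Z_2$. With the measures of
Lemma~\ref{lem:hybrid}, the sum
\[
 \nu_{\varnothing,\phi_1}(Z)+\nu_{\varnothing,\phi_2}(Z)
 +\sum_{z\in Z}\bigl(\nu_{\varnothing,\psi_z}+\nu_{\{z\},\psi_z}\bigr)
 (Z\setminus\{z\})
\]
has expectation $O(m^22^{-n})$. Indeed, any string belongs to $Z$ with
probability at most $m/2^{n-1}$, also when we condition on another string
belonging to $Z$. Fix $Z$ for which the sum is at most its expectation. For
some $\delta=O(Tm2^{-n/2})$ we obtain
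\begin{align}
 \|(H_z-H_\varnothing)\phi_i\|&\le\delta
   &&(z\in Z,\ i=1,2),\label{eq:a}\\
 \|(H_y-H_\varnothing)\psi_z\|&\le\delta
   &&(y,z\in Z,\ y\ne z),\label{eq:b}\\
 \|(H_S-e_zI)\psi_z\|&\le\delta
   &&(z\in S\subseteq Z).\label{eq:c}
\end{align}

\emph{Different marks have different ground states.}
By~\eqref{eq:a} and the min--max principle,
$\lambda_2(H_y)\le\lambda_2(H_\varnothing)+2\delta$ for $y\in Z$. Hence
\[
 e_y\le\lambda_2(H_y)-b\le\lambda_1(H_\varnothing)-\eta+2\delta.
\]
For $x\in Z\setminus\{y\}$, inequality~\eqref{eq:b} now gives
$\langle\psi_x,H_y\psi_x\rangle\ge e_y+\eta-3\delta$. Since
$0\preceq H_y\preceq I$, the same expectation is at most
$e_y+1-|\langle\psi_x,\psi_y\rangle|^2$. Therefore
\begin{equation}\label{eq:far}
 1-|\langle\psi_x,\psi_y\rangle|^2\ge\eta-3\delta.
\end{equation}

\emph{Prevent a new lowest level.}
Choose $y\in Z$ with $e_y$ largest. By symmetry assume $y\in Z_2$. For
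$S\subseteq Z_1$ define, on one more qubit,
\[
 H'(S)=H_{S\cup\{y\}}\oplus e_yI.
\]
Then $\Delta(H'(\varnothing))=0$. Lemma~\ref{lem:closed} gives a nonempty
$S\subseteq Z_1$ with $\Delta(H'(S))<\eta/4$. Put $G=H_{S\cup\{y\}}$. The
second block has one mark, so $\Delta(G)\ge b\ge\eta$. If
$\lambda_1(G)\le e_y-\eta/4$, then
$\Delta(H'(S))=\min\{\lambda_2(G),e_y\}-\lambda_1(G)\ge\eta/4$, contrary to
the choice of $S$. Consequently $\lambda_2(G)>e_y+3\eta/4$.

\emph{Compare two states.}
Take $x\in S$. Both $e_x$ and $e_y$ lie more than $3\eta/4$ below
$\lambda_2(G)$. By~\eqref{eq:c}, the components of $\psi_x$ and $\psi_y$
orthogonal to the ground state of $G$ have norm at most $2\delta/\eta$.
Thus $|\langle\psi_x,\psi_y\rangle|\ge1-8\delta^2/\eta^2$. Since $\delta$ is
exponentially small and $\eta$ is inverse polynomial, this
contradicts~\eqref{eq:far} for large $n$. Some promised marking therefore
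defeats the reduction.
\end{proof}

\section{Random subspaces and quantum reductions}\label{app:unitary}
Put $N=2^n$. We use two facts about a Haar-random projector
$\Pi=U\Pi_0U^\dagger$ of rank $k$ on $\mathbb C^N$.

First, the mean of a polynomial of degree $D$ in the entries of $\Pi$ agrees
with a polynomial in $k$ of degree at most $D$; compare~\cite{SY}. By
Schur--Weyl duality, $\Exp\,\Pi^{\otimes e}$ is the orthogonal projection of
$\Pi_0^{\otimes e}$ onto the span of the permutation operators. It is
therefore a fixed linear function of the numbers
$\tr(\sigma\Pi_0^{\otimes e})=k^{\operatorname{cycles}(\sigma)}$.

Second, if $F\colon\mathrm U(N)\to\mathbb R$ is $L$-Lipschitz in the
Hilbert--Schmidt norm, then~\cite[Theorem~5.17]{Mec}
\begin{equation}\label{eq:levy}
 \Pr\bigl[|F-\Exp F|\ge t\bigr]\le2\exp\bigl(-(N-2)t^2/(24L^2)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sep}(4)]
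The language $\{1^n:\Pi_n=0\}$ lies in $\coQMA$, since one controlled query
measures $\Pi_n$. We use stages as in Appendix~\ref{app:stages}, with
$\Pi_n$ in place of the region. Put $K=2^{\lfloor n/2\rfloor}$. Choose $k$
uniformly from $\{1,\ldots,K\}$ and then a Haar-random $\Pi$ of rank $k$.

\emph{One fixed instance.}
Let $(H,a,b)$ be a normalized instance that the reduction can write, with
$\Delta(H^0)\le a$. Put $\eta=b-a$. We show that
$\Pr[\Delta(H^\Pi)\ge b]\le2^{-\Omega(n)}$, uniformly over such instances.

Changing $U$ to $U'$ changes each oracle gate by at most $4\|U-U'\|$. By
\eqref{eq:normal} it changes $H$ by at most $2T\|U-U'\|$. So the gap is
$4T$-Lipschitz in $U$. For every fixed rank, \eqref{eq:levy} bounds the
probability of a deviation of $\eta/3$ from the mean by
$\beta=\exp(-2^{\Omega(n)})$.

Apply Lemma~\ref{lem:trace} with thresholds $a$ and $a+\eta/3$. Put $j=W+3$
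and $r=1+\lceil\log_2(4jK^j)\rceil$. The mean $q(k)$ of
$\mathcal P(H^\Pi)$ at rank $k$ is a polynomial of degree at most
$D=n^{O(1)}$. It satisfies $q(0)\ge1$ and $0\le q(k)\le2^W$ for
$k=0,\ldots,N$. For large $n$ we have $4D^2K\le N$ and
$2^W\beta\le2^{-r}$.

Call $k\in[1,K]$ \emph{exceptional} if the mean gap at rank $k$ is at least
$a+2\eta/3$. At such a rank the gap is at least $a+\eta/3$, except with
probability $\beta$. Hence
\[
 q(k)\le2^{-r}+2^W\beta\le1/(4jK^j).
\]
By Lemma~\ref{lem:interp}, fewer than $j$ ranks are exceptional. At every
other rank the gap reaches $b$ with probability at most $\beta$. The total
probability is at most $j/K+\beta=2^{-\Omega(n)}$.

\emph{The reduction.}
Unless it already fails for $\Pi_n=0$, its run with that oracle outputs only
yes instances with probability at least $2/3$. Draw $\Pi$ independently of
this run. By a union bound over the list, the probability that the output
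contains a no instance relative to $\Pi$ is at most $1/3+o(1)$.

For any fixed unit vector $\phi$, including workspace,
$\Exp\|(\Pi\otimes I)\phi\|\le\sqrt{K/N}$. Replace the reduction's own
queries one at a time. Its output distributions under $0$ and under $\Pi$
then have expected total variation distance at most
$n^{O(1)}\sqrt{K/N}=o(1)$. So for some nonzero $\Pi$, the actual run outputs
a no instance with probability below $2/3$. Set $\Pi_n=\Pi$.
\end{proof}

\section{One energy and two energies}\label{app:energy}
\subsection{A difference cancels invalid queries}
\begin{proof}[Proof of Theorem~\ref{thm:energy}(1)]
Each ground energy can be estimated by the search in
Appendix~\ref{app:prelim}, applied to the verifier $I-H$ from the proof of
Proposition~\ref{prop:complete}.

For hardness, take a machine with exactly $k=O(\log n)$ queries whose output
is the same for all legal reply sequences. Amplify the query following each
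reply prefix $u$ to error $1/12$, and let $p_u$ be its top eigenvalue. For
$y\in\{0,1\}^k$, with $1$ meaning yes, define
\[
 \sigma(y)=\sum_{i=1}^k4^{-i}s_i(y),\qquad
 s_i(y)=\begin{cases}p_{y_1\cdots y_{i-1}}&y_i=1,\\1/2&y_i=0.\end{cases}
\]
Suppose that reply $i$ is illegal. Flip it and replace all later replies by
zero. Term $i$ gains at least $\frac5{12}4^{-i}$, and the later terms lose
at most $\frac164^{-i}$ in total. So every illegal sequence scores at least
$g=4^{-k-1}$ below the maximum.

Let $\iota(y)\in\{0,\ldots,2^k-1\}$ be the index of the first sequence
giving the same output as $y$. It is computable by simulating all sequences.
All legal sequences have the same index $\iota^*$. With $\delta=2^{-k}g$ we
have $\delta\iota(y)<g$, and therefore
\[
 \max_y\bigl(\sigma(y)+\delta\iota(y)\bigr)-\max_y\sigma(y)=\delta\iota^*.
\]

Both maxima are top eigenvalues of verifiers. The verifier $V_0$ measures
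$y$ from its witness and runs all query verifiers on separate registers.
With probability $4^{-i}$ it reports the outcome of query $i$ along $y$ if
$y_i=1$, and a fair coin if $y_i=0$. Otherwise it rejects. The verifier
$V_1$ also accepts outright on a disjoint event of probability
$\delta\iota(y)$. All these probabilities are dyadic and sum to less than
one.

Lemma~\ref{lem:transfer} with $\varepsilon=\delta/8$ gives $H_0$ and $H_1$.
An estimate of $\lambda_1(H_0)-\lambda_1(H_1)$ within $\delta/8$ is within
$3\delta/8$ of $\delta\iota^*$. Rounding recovers $\iota^*$, and simulating
that sequence recovers the output.
\end{proof}

\subsection{A single energy cannot}
\begin{proof}[Proof of Theorem~\ref{thm:energy}(2)]
The region consists of two $N\times N$ bit arrays, with $N=2^n$. An array is
\emph{light} if every row has at most $N/4$ ones, and \emph{heavy} if some
row has at least $3N/4$. Telling heavy from light is a $\QMA$ query: the
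witness names a row and the verifier reads a random entry.

We promise that one of three cases holds. Either the first array is light,
or the second is heavy, or the first is heavy and the second light. The
language contains $1^n$ in the last case. Asking both queries and accepting
only the replies (yes, no) is correct for all legal replies.

\emph{Fix the reduction.}
Run a metric reduction with an empty region. Let $H$ and $\varepsilon$ be
its normalized Hamiltonian and tolerance; we may assume $\varepsilon\le1$.
Run its decoder on every multiple of $\varepsilon$ in $[0,2]$. Fix to zero
each row touched by any of these runs. At least $N/2$ rows of each array
remain free. For integers $i,j\in[N/4,3N/4]$, let $F(i,j)$ be the least
ground energy of $H$ over all settings of the free rows whose maximum row
weights are exactly $i$ and $j$. Put $\delta=4T/\sqrt N$.

\emph{Two comparisons.}
Take a setting that attains $F(i,j)$, a ground state for it, and the measure
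$\nu$ of Lemma~\ref{lem:hybrid}. Changing entries of total mass at most
$4/N$ raises the ground energy by at most $\delta$. Each array has a free
row of mass at most $2/N$. Overwriting these two rows gives
\begin{equation}\label{eq:mono}
 F(i',j')\le F(i,j)+\delta\qquad(i'\ge i,\ j'\ge j).
\end{equation}
Next let $i>N/4$. In every row of weight $i$ in the first array, erase a one
of least mass. The erased mass is at most $1/i\le4/N$, so
$F(i-1,j)\le F(i,j)+\delta$. The same holds for the second coordinate.
Together with~\eqref{eq:mono}, this shows that a unit step changes $F$ by at
most $\delta$.

\emph{Cross the accepting energy.}
The value $v=F(3N/4,N/4)$ is the ground energy of an accepting setting. Move
in unit steps from $(N/4,N/4)$ to $(N/4,3N/4)$ and then to $(3N/4,3N/4)$.
All settings on this path satisfy the promise and are rejecting.
By~\eqref{eq:mono}, the path starts with $F\ge v-\delta$ and ends with
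$F\le v+\delta$. At its first point with $F\le v+\delta$, we have
$|F-v|\le\delta$.

For large $n$, $\delta\le\varepsilon/2$. The multiple of $\varepsilon$
nearest to $v$ is then a valid estimate for both an accepting and a
rejecting setting. The decoder gives the same answer for both. Keep a
setting on which it is wrong.
\end{proof}

\section{Closest results and borrowed techniques}\label{app:credit}
\begin{center}
\begin{tabular}{@{}p{.12\linewidth}p{.41\linewidth}p{.39\linewidth}@{}}
\toprule
Source & Earlier result & Result here\\\midrule
\cite{Amb,Yir} & \SG{} lies in $\Plog$ and is many-one $\QMA$-hard. It is
$\Plog$-hard under truth-table reductions. & An exact class under
conjunctive reductions, contained in $\SBQP$, and oracle separations from
$\Plog$.\\
\cite{GY} & Turing hardness for $\cl P^{\UQMA[\log]}$. & An oracle against
many-one hardness, already for two queries.\\
\cite{AHHN} & Oracle separations between $\QMA$ and computations with
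$\UQMA$ queries. & Separations for a problem that also contains $\QMA$.\\
\cite{Amb,GY,GPY} & Simulating a ground-state measurement is
$\Plog$-complete. & Function hardness for an energy difference, and an
oracle against it for one energy.\\\bottomrule
\end{tabular}
\end{center}

\paragraph*{Counting and uniqueness.}
Ambainis already pointed to degenerate queries as the difficulty in proving
hardness~\cite{Amb}. Blass and Gurevich gave an oracle against the hardness
of classical unique satisfiability~\cite{BG}. Counting witnesses by the
trace of an amplified verifier is the standard route from $\QMA$ to
$\cl{PP}$ and $\cl{A_0PP}$~\cite{Vya,MW}. The product~\eqref{eq:product} is
an approximate form of the closure of exact counting under conjunctions and
disjunctions~\cite{GNW}. The antisymmetric test for several witnesses
appears in~\cite{JKK}. Lemma~\ref{lem:transfer} is a two-eigenvalue form of
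the projection lemma of~\cite{KKR}. Proposition~\ref{prop:imp} is a normal
form closely related to the equivalence of parallel and logarithmically many
$\QMA$ queries~\cite{GPY}.

\paragraph*{Lower bounds.}
Symmetrization and the quantum polynomial method come from~\cite{MP,BBCMW},
and their unitary version from~\cite{SY}. Higher-order Markov inequalities
for mean traces are also central to~\cite{CGTV}. The persistence of a
witness under random insertions is used in~\cite{AHHN}, and concentration
for random quantum oracles in~\cite{INNRY,AHHN}. Counting changes of replies
along a chain is the mind-change method~\cite{Bei91}.

\paragraph*{Numerical encodings.}
Geometrically decreasing query weights are due to Krentel~\cite{Kre}, and
Ambainis adapted them to Hamiltonians~\cite{Amb}. Yamauchi and Tei store
adaptive answers in known differences between unknown values of stochastic
games~\cite{YT}. Theorem~\ref{thm:energy}(1) uses that device to cancel the
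effect of invalid queries.

\begin{thebibliography}{99}
\bibitem{ABBS} D. Aharonov, M. Ben-Or, F. Brand\~ao and O. Sattath. The
pursuit of uniqueness: extending Valiant--Vazirani theorem to the
probabilistic and quantum settings. \emph{Quantum} 6, 2022. arXiv:0810.4840.
\bibitem{AI} D. Aharonov and S. Irani. Hamiltonian complexity in the
thermodynamic limit. STOC 2022. arXiv:2107.06201.
\bibitem{Amb} A. Ambainis. On physical problems that are slightly more
difficult than QMA. CCC 2014. arXiv:1312.4758.
\bibitem{AHHN} A. Anshu, J. Haferkamp, Y. Hwang and Q. T. Nguyen. On the
complexity of unique quantum witnesses and quantum approximate counting.
ITCS 2026. arXiv:2410.23811.
\bibitem{BBCMW} R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf.
Quantum lower bounds by polynomials. \emph{J. ACM} 48, 2001.
\bibitem{Bei91} R. Beigel. Bounded queries to SAT and the Boolean hierarchy.
\emph{Theoret. Comput. Sci.} 84, 1991.
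\bibitem{Bei94} R. Beigel. Perceptrons, PP, and the polynomial hierarchy.
\emph{Comput. Complexity} 4, 1994.
\bibitem{BBBV} C. Bennett, E. Bernstein, G. Brassard and U. Vazirani.
Strengths and weaknesses of quantum computing. \emph{SIAM J. Comput.} 26,
1997.
\bibitem{BG} A. Blass and Y. Gurevich. On the unique satisfiability problem.
\emph{Inform. and Control} 55, 1982.
\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. Tropp and R. van Handel. A
new approach to strong convergence. arXiv:2405.16026.
\bibitem{FFK} S. Fenner, L. Fortnow and S. Kurtz. Gap-definable counting
classes. \emph{J. Comput. System Sci.} 48, 1994.
\bibitem{GK} S. Gharibian and J. Kempe. Hardness of approximation for
quantum problems. ICALP 2012.
\bibitem{GPY} S. Gharibian, S. Piddock and J. Yirka. Oracle complexity
classes and local measurements on physical Hamiltonians. STACS 2020.
arXiv:1909.05981.
\bibitem{GY} S. Gharibian and J. Yirka. The complexity of simulating local
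measurements on quantum systems. \emph{Quantum} 3:189, 2019.
\bibitem{GNW} T. Gundermann, N. Nasser and G. Wechsung. A survey on counting
classes. Structure in Complexity Theory, 1990.
\bibitem{INNRY} S. Irani, A. Natarajan, C. Nirkhe, S. Rao and H. Yuen.
Quantum search-to-decision reductions and the state synthesis problem. CCC
2022.
\bibitem{JKK} R. Jain, I. Kerenidis, G. Kuperberg, M. Santha, O. Sattath and
S. Zhang. On the power of a unique quantum witness. \emph{Theory Comput.} 8,
2012.
\bibitem{KKR} J. Kempe, A. Kitaev and O. Regev. The complexity of the local
Hamiltonian problem. \emph{SIAM J. Comput.} 35, 2006.
\bibitem{KSV} A. Kitaev, A. Shen and M. Vyalyi. \emph{Classical and Quantum
Computation}. AMS, 2002.
\bibitem{KvM} A. Klivans and D. van Melkebeek. Graph nonisomorphism has
subexponential size proofs unless the polynomial-time hierarchy collapses.
\emph{SIAM J. Comput.} 31, 2002.
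\bibitem{Kre} M. Krentel. The complexity of optimization problems.
\emph{J. Comput. System Sci.} 36, 1988.
\bibitem{Kup} G. Kuperberg. How hard is it to approximate the Jones
polynomial? \emph{Theory Comput.} 11, 2015.
\bibitem{MW} C. Marriott and J. Watrous. Quantum Arthur--Merlin games.
\emph{Comput. Complexity} 14, 2005.
\bibitem{Mec} E. Meckes. \emph{The Random Matrix Theory of the Classical
Compact Groups}. Cambridge University Press, 2019.
\bibitem{MP} M. Minsky and S. Papert. \emph{Perceptrons}. MIT Press, 1969.
\bibitem{SY} A. She and H. Yuen. Unitary property testing lower bounds by
polynomials. ITCS 2023.
\bibitem{VV} L. Valiant and V. Vazirani. NP is as easy as detecting unique
solutions. \emph{Theoret. Comput. Sci.} 47, 1986.
\bibitem{Vya} M. Vyalyi. QMA = PP implies that PP contains PH. ECCC
TR03-021, 2003.
\bibitem{YT} T. Yamauchi and K. Tei. Attaining optimal values under sure
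constraints. arXiv preprint, November 2026.
\bibitem{Yir} J. Yirka. A note on the complexity of the spectral gap
problem. arXiv:2503.02747, 2025.
\end{thebibliography}
\end{document}
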